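\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\mathcal{H}\mathit{om}}
\newcommand{\sExt}{\mathcal{E}\mathit{xt}}

\title{Hyperk\"ahler Manifolds of Curves, One Fibre at a Time}
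\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a direct proof of Bielawski's theorem that real curves of higher degree in a complex space fibring over $\PP^1$ form hypercomplex or pseudo-hyperk\"ahler manifolds, and we correct its dimension formula.
\end{abstract}

\noindent{\it 2020 Mathematics Subject Classification:} 53C26; 53C28; 32G10

\section{Introduction}

The subject of this note is a theorem of Bielawski~\cite{B}, which extends Nash's description~\cite{Nash} of monopole moduli spaces. Let $Z$ be an equidimensional complex space with a holomorphic surjection onto $\PP^1$ and an antiholomorphic involution $\sigma$ over the antipodal map. Consider those $\sigma$-invariant curves $C$ of degree $d$ which are smooth points of the Douady space and satisfy $H^*(\cN_{C/Z}(-2))=0$. They may be singular or nonreduced. The theorem says that they form a hypercomplex manifold $\cM_d$ \cite[Theorem~3.5]{B}, which is pseudo-hyperk\"ahler when $Z$ is a smooth threefold with a real $\cO(2)$-valued symplectic form on its fibres \cite[Theorem~3.11]{B}.

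The original proof decomposes the tangent bundle of the space of curves as a tensor product, extracts a family of distributions, and integrates them by considering commutators of flows. For the metric it builds a second twistor space out of the Hilbert schemes of points of the fibres. This step rests on the smoothness of these schemes~\cite{Fog}, on their symplectic structure~\cite{Beau}, and on the twistor theorem of~\cite{HKLR}. Bielawski and Peternell later observed, for sections and for curves in $\PP^3$, that the distributions are involutive because they are kernels of evaluation maps \cite[\S\S1.1, 3.1]{BP1}. The second twistor space is developed further in~\cite{BP2,BZ}. Nash's construction of the metric by Serre duality avoids it, but applies only to local complete intersections (see \cite[\S1]{BZ}).

Our proof has two steps. First, intersecting curves with a fixed fibre of $Z$ immerses $\cM_d$, locally, into some $\C^N$ with complex tangent spaces. A linear projection turns this immersion into a holomorphic chart, so there is no distribution to integrate. Second, if $x,y$ are Darboux coordinates on the fibre over $\zeta$, they act on the functions on the intersection by $d\times d$ matrices $\rho(x),\rho(y)$. The closed form
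\[
\tr\bigl(\dd\rho(x)\wedge \dd\rho(y)\bigr)
\]
is a quadratic polynomial in $\zeta$, and its coefficients give the three K\"ahler forms. We need Douady's theorem, basic facts on coherent sheaves, the splitting of vector bundles on $\PP^1$, and the inverse function theorem. No result of \cite{B,Fog,Beau,HKLR} is used, nor are the theorems of Frobenius and Newlander--Nirenberg.

Most of the ingredients have appeared before. The intersection maps and the direct image of the normal sheaf occur in \cite[Proposition~3.7, Remark~3.8]{B}, after the hypercomplex structure has been built. Starting from them is close in spirit to the observation of~\cite{BP1}. The linear algebra of sections of $\cO(1)^{\oplus m}$ is that of \cite[\S3(F)]{HKLR}; see also~\cite{FZ}. The description of points in the plane by commuting matrices is standard \cite[Chapter~1]{Nak}, and is applied to space curves in~\cite{BP2}. Traces of differential forms defined through multiplication matrices go back to Ang\'eniol~\cite{Ang}. What we add is the short route through these ingredients.

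One clause of \cite[Theorem~3.5]{B} has to be amended. The real dimension of $\cM_d$ is stated there to be $2d(\dim Z-1)$, and in that generality this is false (Section~\ref{double}). We compute the dimension in all cases. The stated value is correct for reduced curves, for regularly embedded curves, and for all curves in a smooth threefold. Everything else in the two theorems is proved under the original hypotheses.

\section{Background on Douady spaces and curves}\label{back}

As in~\cite{B}, complex spaces may have nilpotents. Tangent spaces are Zariski tangent spaces. We shall use the following observation: \emph{if a holomorphic map from a manifold to a complex space $T$ has surjective differential at a point, then $T$ is smooth at the image point}. Indeed, once $T$ is locally embedded in its tangent space, the map is a submersion, and so every function in the ideal of $T$ vanishes identically.

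By Douady's theorem~\cite{Dou}, the compact subspaces of a complex space $Z$ are the points of a complex space $\cD(Z)$. It carries a proper flat family from which every proper flat family of subspaces of $Z$ is induced by a unique holomorphic map. Its tangent space at $C$ is $H^0(\cN_{C/Z})$, where $\cN_{C/Z}=\sHom_{\cO_Z}(\cI_C,\cO_C)$. The velocity of a family $C_s$ with $C_0=C$ is the homomorphism
\begin{equation}\label{velocity}
\cI_C\ni f\longmapsto \frac{\dd}{\dd s}\Big|_{s=0}\, f|_{C_s}.
\end{equation}

Let $\pi:Z\to\PP^1$ be holomorphic, and write $Z_\zeta$ and $C_\zeta=C\cap Z_\zeta$ for the fibres, with their natural structure sheaves. A \emph{curve of degree $d$} is a compact subspace $C$, finite over $\PP^1$, for which $\pi_*\cO_C$ is locally free of rank $d$. Local freeness says that a local coordinate on $\PP^1$ is nowhere a zero divisor on $C$, so these are the pure $1$-dimensional Cohen--Macaulay curves of~\cite{B}.

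Near such a $C$ the universal family is finite over $\cD(Z)\times\PP^1$. The direct image $\cA$ of its structure sheaf is flat over $\cD(Z)$ and locally free on $\{C\}\times\PP^1$, hence locally free nearby by Nakayama's lemma. Thus curves of degree $d$ form an open subset of $\cD(Z)$. We denote its smooth locus by $\cX$. On $\cX\times\PP^1$, the sheaf $\cA$ is a vector bundle with fibres $\cO(C_\zeta)$.

We also need a standard computation with commuting matrices (cf.\ \cite[Chapter~1]{Nak}). Let $\fa$ be an ideal of colength $d$ in $R=\C[x,y]$, let $A=R/\fa$, and let $\rho:R\to\End_\C A$ be the action by multiplication. The tangent space to $\cD(\C^2)$ at the corresponding point is $T=\Hom_R(\fa,A)$. A \emph{derivation} is a linear map $\delta:R\to\End_\C A$ with $\delta(fh)=\delta(f)\rho(h)+\rho(f)\delta(h)$. It defines an element $\kappa(\delta)\in T$ by $f\mapsto\delta(f)1$.

\begin{Lemma}\label{matrices}
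The map $\kappa$ is onto, $\dim T=2d$, and the pairing $\tr\bigl(\delta(x)\delta'(y)-\delta(y)\delta'(x)\bigr)$ of derivations descends to a symplectic form on $T$.
\end{Lemma}

\begin{proof}
Extend a given $\phi\in T$ to a linear map $R\to A$. Then $\delta(f)(h\bmod\fa)=\phi(fh)-f\phi(h)$ defines a derivation with $\kappa(\delta)=\phi$. If $\kappa(\delta)=0$, then $\alpha(h\bmod \fa)=\delta(h)1$ defines an endomorphism of $A$, and the Leibniz rule gives $\delta=[\alpha,\rho(\cdot)]$. Conversely, such inner derivations vanish on $\fa$. So $T$ is the space of derivations modulo inner ones.

Put $P=\rho(x)$ and $Q=\rho(y)$, and represent $\delta$ by $(\xi,\eta)=(\delta(x),\delta(y))$ in the space $(\End_\C A)^2$, which has the symplectic form $\tr(\xi\eta'-\eta\xi')$. Inner derivations form the subspace $B$ of pairs $([\alpha,P],[\alpha,Q])$. Its dimension is $d^2-d$, since the centraliser of $P$ and $Q$ is $\End_AA=A$. A pair $(\xi,\eta)$ comes from a derivation exactly when $P+s\xi$ and $Q+s\eta$ commute modulo $s^2$, that is, when $[P,\eta]+[\xi,Q]=0$. The identity
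\[
\tr\bigl([\alpha,P]\eta-[\alpha,Q]\xi\bigr)=\tr\bigl(\alpha([P,\eta]+[\xi,Q])\bigr)
\]
shows that these pairs form $B^\perp$. Hence $T=B^\perp/B$ is symplectic, of dimension $2d^2-2(d^2-d)=2d$.
\end{proof}

\section{Hypercomplex structures from intersections with fibres}

For $C\in\cX$ put $W=W_C=\pi_*\cN_{C/Z}$. This is a coherent sheaf on $\PP^1$, and $T_C\cX=H^0(W)$. Since $\cA$ is locally free, the subspaces $C_\zeta$ form a flat family for each fixed $\zeta$, and we have a holomorphic map
\[
\Psi_\zeta:\cX\to\cD(Z_\zeta),\qquad C\mapsto C_\zeta .
\]

\begin{Lemma}\label{key}
The sheaf $W$ is a vector bundle. For each $\zeta$ there is a complex linear injection $\iota_\zeta$ of its fibre $W_\zeta$ into $T_{C_\zeta}\cD(Z_\zeta)$ such that
\[
\dd\Psi_\zeta(v)=\iota_\zeta\bigl(v(\zeta)\bigr),\qquad v\in H^0(W).
\]
For all but finitely many $\zeta$, the map $\iota_\zeta$ is bijective.
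\end{Lemma}

\begin{proof}
Let $t$ be a local coordinate centred at $\zeta$. Applying $\sHom_{\cO_Z}(\cI_C,-)$ to the exact sequence $0\to\cO_C\xrightarrow{t}\cO_C\to\cO_{C_\zeta}\to0$ gives
\[
0\to\cN_{C/Z}\xrightarrow{\ t\ }\cN_{C/Z}\to\sHom_{\cO_Z}(\cI_C,\cO_{C_\zeta})\to\cE\xrightarrow{\ t\ }\cE,
\qquad \cE=\sExt^1_{\cO_Z}(\cI_C,\cO_C).
\]
Thus $W$ is torsion-free, and so locally free. As $t$ is not a zero divisor on $C$, we have $\cI_C\cap t\cO_Z=t\cI_C$. Therefore $\cI_C/t\cI_C$ is the ideal of $C_\zeta$ in $Z_\zeta$, and the third sheaf above is $\cN_{C_\zeta/Z_\zeta}$. Its direct image is $T_{C_\zeta}\cD(Z_\zeta)$, which gives the injection $\iota_\zeta$. The formula for $\dd\Psi_\zeta$ is \eqref{velocity} reduced modulo $t$. The cokernel of $\iota_\zeta$ embeds in the torsion of the coherent sheaf $\pi_*\cE$ at $\zeta$, and this torsion has finite support.
\end{proof}

Call $C\in\cX$ \emph{stable} if $H^*(\cN_{C/Z}(-2))=0$, or equivalently $H^*(W(-2))=0$. Since $W$ is a direct sum of line bundles~\cite{Gro}, this means that
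\[
W\simeq\cO(1)^{\oplus m},\qquad m=\operatorname{rank}W.
\]

\begin{Proposition}\label{open}
Let $C$ be stable. Then $\cD(Z_\zeta)$ is smooth of dimension $m$ at $C_\zeta$ for all but finitely many $\zeta$, and all curves near $C$ are stable.
\end{Proposition}

\begin{proof}
If $\iota_\zeta$ is bijective, then $\dd\Psi_\zeta$ is onto at $C$, which proves the first claim. Fix such a $\zeta$, and let $C'$ be close to $C$. Then $h^0(W_{C'})=\dim_C\cX=2m$, and $W_{C'}$ has rank at most $m$ by Lemma~\ref{key}. The map $(\Psi_0,\Psi_\infty)$ has injective differential at $C$, hence at $C'$. So no nonzero section of $W_{C'}$ vanishes at both $0$ and $\infty$, and every line bundle summand has degree at most $1$. At most $m$ such summands can have $2m$ independent sections only if there are $m$ of them, all of degree $1$.
\end{proof}

We write $\zeta^*=-1/\bar\zeta$ for the antipodal map.

\begin{Theorem}\label{hc}
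Let $Z$ be a complex space of pure dimension $n+1$, let $\pi:Z\to\PP^1$ be a holomorphic surjection, and let $\sigma$ be an antiholomorphic involution of $Z$ with $\pi\circ\sigma=\pi(\cdot)^*$. Then the $\sigma$-invariant stable curves of degree $d$ form, if there are any, a canonical hypercomplex manifold $\cM_d$. Its real dimension at $C$ is $2m$, where $m=\dim_{C_\zeta}\cD(Z_\zeta)$ for all but finitely many $\zeta$. This dimension equals $2dn$ in each of the following cases:
\begin{itemize}\itemsep=0pt
\item[$(i)$] $C$ is regularly embedded, at least outside a finite set;
\item[$(ii)$] $C$ is reduced or, more generally, $C_\zeta$ is a limit of reduced subspaces of $Z_\zeta$ for infinitely many $\zeta$;
\item[$(iii)$] $Z$ is a smooth threefold.
\end{itemize}
\end{Theorem}

\begin{proof}
By Proposition~\ref{open}, $\cM_d$ is open in the fixed locus of the antiholomorphic involution induced on $\cX$. It is therefore a manifold of real dimension $2m$ at $C$. Its tangent space consists of the \emph{real} sections of $W$, those with $v(\zeta^*)=\sigma v(\zeta)$ for the induced antilinear maps $\sigma:W_\zeta\to W_{\zeta^*}$.

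A real section vanishing at $\zeta$ vanishes at $\zeta^*$ too, and so is zero. By dimension, evaluation
\[
T_C\cM_d\to W_\zeta
\]
is a real linear isomorphism. Let $I_\zeta$ be the complex structure on $T_C\cM_d$ which makes it complex linear.

Embed a neighbourhood of $C_\zeta$ in $\cD(Z_\zeta)$ into some $\C^N$. By Lemma~\ref{key}, the differential of $\Psi_\zeta:\cM_d\to\C^N$ is injective and $I_\zeta$-linear at every point near $C$. Compose $\Psi_\zeta$ with a complex linear map $\C^N\to\C^m$ which is bijective on the image of the differential at $C$. The result is a local diffeomorphism with $I_\zeta$-linear differential, that is, a holomorphic chart. Hence $I_\zeta$ is smooth and integrable.

The complex linear extension of $I_\zeta$ to $H^0(W)$ multiplies the value of a section at $\zeta$ by $i$, and its value at $\zeta^*$ by $-i$. Write sections of $\cO(1)^{\oplus m}$ as $a+b\zeta$ with $a,b\in\C^m$. For $I=I_0$, $J=I_1$ and $K=I_i$ we find
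\begin{equation}\label{IJK}
I(a,b)=(ia,-ib),\qquad J(a,b)=(ib,ia),\qquad K(a,b)=(-b,a).
\end{equation}
Thus $IJ=K=-JI$, and $\cM_d$ is hypercomplex.

The general formula for $m$ is Proposition~\ref{open}. In case $(i)$, $\cN_{C/Z}$ is locally free of rank $n$ outside a finite set, so $m=dn$. In case $(ii)$, choose one of the given $\zeta$ so that Proposition~\ref{open} applies and $Z_\zeta$ contains none of the finitely many irreducible components of $Z$ which meet $C$. Then $Z_\zeta$ has pure dimension $n$ near $C_\zeta$. We may compute $m$ at a nearby reduced subspace $\{p_1,\dots,p_d\}$, where $\cD(Z_\zeta)$ is the product of the germs $(Z_\zeta,p_k)$, and we get $m=dn$. In case $(iii)$, a general fibre is a smooth surface by Sard's theorem. A neighbourhood of $C_\zeta$ in it embeds in $\C^2$, and Lemma~\ref{matrices} gives $m=2d$.
\end{proof}

\begin{Remark}
The $(0,1)$-vectors of $I_\zeta$ are the sections of $W$ vanishing at $\zeta$, so this is the hypercomplex structure of~\cite{B}. The proof does not require $\cD(Z_\zeta)$ to be smooth at $C_\zeta$ for the exceptional values of $\zeta$.
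\end{Remark}

\section{Hyperk\"ahler metrics from traces}

Suppose now that $Z$ is a smooth threefold, that $\pi$ is a submersion, and that $\omega$ is a holomorphic $\cO(2)$-valued symplectic form on the fibres. In the standard trivialisation of $\cO(2)$ over $\C$, it is a family of symplectic forms $\omega_\zeta$. Compatibility with $\sigma$ means that
\begin{equation}\label{real}
\omega_\zeta=\zeta^2\,\overline{\sigma^*\omega_{\zeta^*}},\qquad \zeta\neq0,\infty.
\end{equation}
This is the condition of~\cite{B} for the quaternionic structure $p(\zeta)\mapsto\zeta\,\overline{p(\zeta^*)}$ on $\cO(1)$. Other normalisations multiply $\omega$ by a constant.

Fix $(C,\zeta)\in\cX\times\PP^1$ and a local trivialisation of $\cO(2)$. Near each point of $C_\zeta$, write $\omega=w\,\dd x\wedge\dd y$ in fibre coordinates and replace $y$ by $\int w\,\dd y$. This gives Darboux coordinates on the fibres, depending holomorphically on $\zeta$. After adding constants to separate the charts, $(x,y)$ embeds a neighbourhood of $C_\zeta$ in $Z_\zeta$ into $\C^2$. Choose also a local frame of $\cA$. Multiplication by a holomorphic function $f$ on the algebras $\cO(C_\zeta)$ is then a matrix $\rho(f)$, holomorphic in $(C,\zeta)$. Differentials of these matrices are taken along $\cX$, with $\zeta$ fixed.

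\begin{Proposition}\label{trace}
The closed $2$-form
\[
\Omega_\zeta=\tr\bigl(\dd\rho(x)\wedge\dd\rho(y)\bigr)
\]
depends neither on the frame nor on the Darboux coordinates. These forms are thus defined on all of $\cX$. They depend on $\zeta$ as a holomorphic section of $\cO(2)$, and they satisfy \eqref{real}.
\end{Proposition}

\begin{proof}
Put $\theta(f,h)=\tr\bigl(\rho(f)\,\dd\rho(h)\bigr)$, so that $\Omega_\zeta=\dd\theta(x,y)$. Up to conjugation, a change of frame adds a term $[\alpha,\rho(h)]$ to $\dd\rho(h)$. This does not affect $\theta$, because $\rho(f)$ and $\rho(h)$ commute. For the same reason, the Leibniz rule and the cyclicity of the trace give
\[
\theta(f,hk)=\theta(fh,k)+\theta(fk,h).
\]
Consequently
\begin{equation}\label{chain}
\theta(f,h)=\theta(fh_x,x)+\theta(fh_y,y)
\end{equation}
whenever $h$ is a polynomial in $x,y$. At any given $C$, both sides vanish if $h$ lies in the square of the ideal of $C_\zeta$. Modulo this square, every germ along $C_\zeta$ is a polynomial, so \eqref{chain} holds for all holomorphic $h$. In other words, $f\,\dd h\mapsto\theta(f,h)$ is a well-defined linear map on $1$-forms.

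If $x',y'$ are other Darboux coordinates, then $x'\dd y'-x\,\dd y=\dd h$ near $C_\zeta$ for some $h$. Hence $\theta(x',y')-\theta(x,y)=\theta(1,h)=\dd\tr\rho(h)$, and the two choices give the same $\Omega_\zeta$.

Multiplying $\omega_\zeta$ by a constant $c$ replaces $x$ by $cx$, and so multiplies $\Omega_\zeta$ by $c$. This gives the transition rule of $\cO(2)$. Finally, $f\mapsto\overline{f\circ\sigma}$ is an antilinear algebra isomorphism $\cO((\sigma C)_{\zeta^*})\to\cO(C_\zeta)$, which in corresponding frames replaces each matrix by its complex conjugate. By \eqref{real}, Darboux coordinates $x,y$ over $\zeta^*$ yield Darboux coordinates $\zeta^2\,\overline{x\circ\sigma}$, $\overline{y\circ\sigma}$ over $\zeta$. Therefore $\Omega_\zeta=\zeta^2\,\overline{\sigma^*\Omega_{\zeta^*}}$.
\end{proof}

\begin{Theorem}\label{hk}
In the setting of Theorem~{\rm\ref{hc}}, let $Z$ be a smooth threefold, let $\pi$ be a submersion, and let $\omega$ be an $\cO(2)$-valued symplectic form on the fibres, compatible with $\sigma$. Then $\cM_d$, which has real dimension $4d$, carries a canonical pseudo-hyperk\"ahler metric.
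\end{Theorem}

\begin{proof}
Let $C\in\cM_d$ and $v\in H^0(W)$. The derivative $\delta_v(f)=\dd\rho(f)(v)$ is a derivation in the sense of Section~\ref{back}. The restriction of $f$ to an intersection with $Z_\zeta$ is $\rho(f)1$, so \eqref{velocity} gives $\kappa(\delta_v)=\dd\Psi_\zeta(v)=\iota_\zeta(v(\zeta))$. Since $m=2d$, every injection $\iota_\zeta$ is bijective. Lemma~\ref{matrices} now shows that
\[
\Omega_\zeta(u,v)=\varepsilon_\zeta\bigl(u(\zeta),v(\zeta)\bigr)
\]
for a symplectic form $\varepsilon_\zeta$ on $W_\zeta$. As $W$ is generated by its sections, the $\varepsilon_\zeta$ form a holomorphic section of $\Lambda^2W^*\otimes\cO(2)$. This bundle is trivial, so the section is a constant symplectic form $\varepsilon$ on $\C^m$. For $u=a+b\zeta$ and $v=a'+b'\zeta$ we obtain
\[
\Omega_\zeta(u,v)=\varepsilon(a+b\zeta,\,a'+b'\zeta)=(\Omega^0+\zeta\,\Omega^1+\zeta^2\,\Omega^2)(u,v).
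\]
The coefficients $\Omega^k$ are closed, because every $\Omega_\zeta$ is. On $\cM_d$, where $\sigma$ is the identity, \eqref{real} says that $\Omega^2=\overline{\Omega^0}$ and that $\Omega^1$ is imaginary.

Define
\[
g(u,v)=\varepsilon(a,b')-\varepsilon(b,a').
\]
This form is symmetric and nondegenerate, and \eqref{IJK} gives
\[
g(I\cdot,\cdot)=i\,\Omega^1,\qquad g(J\cdot,\cdot)=i\,(\Omega^2-\Omega^0),\qquad g(K\cdot,\cdot)=-(\Omega^0+\Omega^2).
\]
The right-hand sides are smooth, real, closed $2$-forms on $\cM_d$. So $g$ is a smooth real metric which is Hermitian for $I$, $J$ and $K$, with closed fundamental forms. As $I$, $J$ and $K$ are integrable, $g$ is pseudo-hyperk\"ahler. It is determined by $I$ and $\Omega^1$, and hence by $\omega$.
\end{proof}

\begin{Remark}
If $C_\zeta$ consists of distinct points $(x_k,y_k)$, the matrices can be taken diagonal, and $\Omega_\zeta=\sum_k\dd x_k\wedge\dd y_k$. Thus $\Omega_\zeta$ is the pullback of Beauville's form~\cite{Beau}, and $g$ is the metric of~\cite{B} up to normalisation. The proof also shows that each $\Psi_\zeta:(\cM_d,I_\zeta)\to\cD(Z_\zeta)$ is a local biholomorphism when $Z$ is as in Theorem~\ref{hk}.
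\end{Remark}

\section{Examples}

\subsection{The flat metric}\label{flat}

Let $Z$ be the total space of $\cO(1)^{\oplus2}$, with $\sigma(x,y,\zeta)=(\bar y/\bar\zeta,-\bar x/\bar\zeta,\zeta^*)$. The form $\omega=\dd x\wedge\dd y$ satisfies \eqref{real}. The real sections are $(a_1-\bar a_2\zeta,\ a_2+\bar a_1\zeta)$, and for $d=1$ the metric above is $g(v,v)=2(|a_1|^2+|a_2|^2)$.

\subsection{Double sections}\label{double}

We show that the dimension of $\cM_d$ need not be $2d(\dim Z-1)$. Let $n\geq0$ be even, and consider the total space of
\[
\cO\oplus\cO(1)^{\oplus2}\oplus\cO(1)^{\oplus n},
\]
with fibre coordinates $w$, $y=(y_1,y_2)$ and $z=(z_1,\dots,z_n)$. Let $\sigma$ conjugate $w$ and act on each pair of copies of $\cO(1)$ as in Section~\ref{flat}. The subspace $Z$ defined by the ideal $(w,y_1,y_2)^2$ is $\sigma$-invariant and has pure dimension $n+1$. The equations $y=z=0$ cut out a $\sigma$-invariant curve $C\subset Z$ of degree $2$, with $\cO_C=\cO_{\PP^1}[w]/(w^2)$.

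A local section of $\cN_{C/Z}$ is determined by its values on $y$ and $z$. The relations $wy_k=0$ force these to have the form
\[
y\mapsto\alpha w,\qquad z\mapsto\beta+\gamma w,
\]
where $(\alpha,\beta,\gamma)$ is a local section of $\cO(1)^{\oplus(2+n+n)}$. Every such section occurs, since the equations
\[
y=\alpha w,\qquad z=\beta+\gamma w,\qquad w^2=0
\]
define a flat deformation of $C$ inside $Z$. Hence $W\simeq\cO(1)^{\oplus(2n+2)}$. For global sections the same equations give a holomorphic map $H^0(W)\to\cD(Z)$ whose differential at $0$ is the identity, so $\cD(Z)$ is smooth at $C$.

Thus $C$ satisfies all the hypotheses of \cite[Theorem~3.5]{B}. However, $\cM_2$ has real dimension $4n+4$ at $C$, while $2d(\dim Z-1)=4n$. The step of~\cite{B} which fails is the equality $h^0(\cN_{C/Z}(-1))=dn$. We do not know whether it can fail for a smooth $Z$. By Theorem~\ref{hc}, this would require $\dim Z\geq4$ and a curve whose general fibre is not a limit of reduced subspaces.

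\begin{thebibliography}{99}\itemsep=0pt

\bibitem{Ang} Ang\'eniol B., Familles de cycles alg\'ebriques -- sch\'ema de Chow, \emph{Lecture Notes in Math.}, Vol.~896, Springer, Berlin, 1981.

\bibitem{Beau} Beauville A., Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle, \emph{J.~Differential Geom.} \textbf{18} (1983), 755--782.

\bibitem{B} Bielawski R., Hyperk\"ahler manifolds of curves in twistor spaces, \emph{SIGMA} \textbf{10} (2014), 033.

\bibitem{BP1} Bielawski R., Peternell C., Differential geometry of Hilbert schemes of curves in a projective space, \emph{Complex Manifolds} \textbf{6} (2019), 335--347, arXiv:1903.01837.

\bibitem{BP2} Bielawski R., Peternell C., Hilbert schemes, commuting matrices, and hyperk\"ahler geometry, arXiv:1903.01836.

\bibitem{BZ} Bielawski R., Zhang N., Hyperk\"ahler geometry of rational curves in twistor spaces, arXiv:2111.15457.

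\bibitem{Dou} Douady A., Le probl\`eme des modules pour les sous-espaces analytiques compacts d'un espace analytique donn\'e, \emph{Ann. Inst. Fourier (Grenoble)} \textbf{16} (1966), 1--95.

\bibitem{Fog} Fogarty J., Algebraic families on an algebraic surface, \emph{Amer.~J. Math.} \textbf{90} (1968), 511--521.

\bibitem{FZ} Fredrickson L., Zimet M., A concrete variant of the twistor theorem, arXiv:2501.00505.

\bibitem{Gro} Grothendieck A., Sur la classification des fibr\'es holomorphes sur la sph\`ere de Riemann, \emph{Amer.~J. Math.} \textbf{79} (1957), 121--138.

\bibitem{HKLR} Hitchin N.J., Karlhede A., Lindstr\"om U., Ro\v{c}ek M., Hyperk\"ahler metrics and supersymmetry, \emph{Comm. Math. Phys.} \textbf{108} (1987), 535--589.

\bibitem{Nak} Nakajima H., Lectures on Hilbert schemes of points on surfaces, \emph{University Lecture Series}, Vol.~18, Amer. Math. Soc., Providence, RI, 1999.

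\bibitem{Nash} Nash O., A new approach to monopole moduli spaces, \emph{Nonlinearity} \textbf{20} (2007), 1645--1675.

\end{thebibliography}

\end{document}
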